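# Front dynamics in weakly turbulent media: the quadratic law and its coefficient

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a reaction–diffusion front of finite thickness, advected in unbounded space by a Gaussian incompressible flow of Langevin type. Let $S$ be its long-time speed and $Q$ the stirring intensity, both in units of the laminar speed. We prove that $S^2=1+\alpha Q^2+O(Q^{8/3})$ and give $\alpha$ as an explicit integral. The law holds in every dimension $d\ge2$ and for every correlation time, frozen flows included. Closed forms follow for thin and for distributed fronts, and different turbulent spectra are compared.

## I. Introduction

In a medium at rest, the invasion of one chemical state by another proceeds as a planar front. Reaction and diffusion fix its speed $v_0$ and its thickness $\delta_0$. Stirring with r.m.s. velocity $u_0$ changes the speed to $v_T$, and a central problem of turbulent combustion is to find $S=v_T/v_0$ in terms of $Q=u_0/v_0$. Since Damköhler [1], two modes have been distinguished. Large eddies wrinkle the front, which gives Huygens propagation (HP). Small eddies broaden it into a distributed reaction zone (DRZ).

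Martí, Sagués and Sancho [2] simulated both modes, with flows of Kraichnan (K) and Kármán–Obukhov (KO) spectra generated by a Langevin equation. Their thin-front data fit $S^2=1+\alpha Q^2$, with a slope that depends on the correlation time. Frozen flows gave faster fronts, and suggested $S-1\propto Q^{4/3}$ at the smallest intensities simulated. At equal integral length, KO fronts were slower than K fronts.

The theoretical predictions for weak stirring differ from one another. Clavin and Williams [3] derived a quadratic law by formal asymptotics for large-scale flows. The relations of Yakhot and Pocheau [4], in the forms tested in [2], give the universal slope $\alpha=2$. For interfaces of zero thickness, Kerstein and Ashurst [5] predicted the exponent $4/3$, which Mayo and Kerstein [6] derived by a reduction to Burgers turbulence. Formal reductions of noisy fronts to the KPZ equation appear in [7].

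The rigorous expansions known to us need a periodic or confined geometry. Quadratic laws are known for periodic shears [8] and for random shears in channels [9]. Ding and Xu [10] expand the speed in periodic flows of small period. Van den Bosch, Hamster and Hupkes [11] expand it for white-in-time forcing on a cylinder, over long but finite times and conditionally on stability. In unbounded random media there are existence theorems for the speed, such as [12], which do not evaluate it.

Here we derive the weak-stirring law for the equation and the flows of [2], in the whole space and at infinite time. Two difficulties arise. The front has no spectral gap in the transverse directions. Also, a Gaussian flow is strong somewhere, however small $Q$ is. We deal with the first by stationary correctors and with the second by percolation. The proof adapts the barriers of Fife and McLeod [13], the expanding balls of Weinberger [14], and standard path and contour counts [15,16].

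Section II describes the flow. Section III states and proves the law, and then evaluates it for the two modes and the two spectra. Section IV contains conclusions.

## II. Model of the turbulent medium

Write $z=(x,y)\in\mathbb R\times\mathbb R^{d-1}$ and $k=(k_1,k_\perp)$. The flow is $u_0v$, where $v_i=\sum_j\partial_j\eta_{ij}$ and $\eta$ is antisymmetric. In the plane this is the usual stream function. The entries with $i<j$ are independent stationary solutions of

$$\partial_t\eta=\nu\Delta\eta+\sqrt{2\nu}\;q*\nabla\!\cdot\zeta ,\tag{1}$$

where $\zeta$ is a vector white noise and $q$ is a radial kernel. Each entry has covariance $\Sigma(z,t)=e^{\nu|t|\Delta}(q*q)(z)$. The value $\nu=0$ denotes the frozen Gaussian field with this covariance.

We normalize $\langle v_1^2\rangle=1$. The covariance of $v_1$ is $R=-\Delta_y\Sigma$. We assume that, for some $\kappa_0,\vartheta>0$,

$$e^{\kappa_0|z|}(|q|+|\nabla q|)\in L^2,\qquad |k|^{1+\vartheta}\hat q\in L^2 .\tag{2}$$

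Then $v$ is isotropic, locally Hölder continuous, and grows sublinearly.

In the plane the energy spectrum is $E(k)\propto k^3\hat q^2$, with $\int E\,dk=1$. The integral scales are $l_0=\int E\,k^{-1}dk$ and $t_0=\int E\,(\nu k^2)^{-1}dk$. Both spectra of [2] satisfy (2):

$$E_{\rm K}\propto k^3e^{-\lambda^2k^2},\qquad E_{\rm KO}\propto k^3(1+\lambda^2k^2)^{-7/3}.$$

We need two consequences of (2). First, $\Sigma$ and its spatial derivatives of order at most two are bounded by $Ce^{-\kappa|z|+\nu\kappa^2|t|}$ for $0<\kappa\le\kappa_0$. Hence, for each small $\kappa$, there is $\kappa'>0$ such that

$$|\partial^m\Sigma(x+c't,y,t)|\le Ce^{\kappa|x|-\kappa'(|y|+|t|)},\qquad |m|\le2,\tag{3}$$

uniformly for $c'$ in a compact subset of $(0,\infty)$. A moving front therefore sees rapidly decaying correlations, even in a frozen flow.

Second, distant regions are almost independent. Tile space-time by cubes $B$ of side $L$, and let $B^+$ be the concentric cube of side $3L$.

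**Lemma 1.** *Let $m_B\ge0$ be a functional of the velocity on $B^+$ that is 1-Lipschitz in the supremum norm. Suppose $\mathbb P(m_B(v)\le2L^{-1/2})\le p$ for all $B$. If $L$ is large, then for any $N$ cubes with distinct spatial projections,*

$$\mathbb P(m_B(v)=0\text{ for all of them})\le\big[C(p+e^{-L})^{1/(2\cdot5^d)}\big]^N .$$

*Proof.* By (1), $v(\cdot,t)$ is the convolution of a kernel $\mathcal K_t$ with a Hilbert-space-valued spatial white noise. For $\nu>0$ we have $|\mathcal K_t(z)|^2\le C\int_0^\infty|\nabla^2e^{s\Delta}q(z)|^2ds$. For $\nu=0$ we have $|\mathcal K_t|\le C|\nabla q|$. In both cases

$$\int(1+|z|)^{d+1}\sup_t|\mathcal K_t(z)|^2dz<\infty .$$

Indeed, the range $s\le1$ is controlled by the weighted energy inequality for the heat equation. For $s\ge1$, Young's inequality bounds the weighted spatial integral by $Cs^{-3/2}$.

Split $v=v'+v''$ by multiplying the kernel by a $C/L$-Lipschitz cutoff, equal to 1 for $|z|\le L/2$ and to 0 for $|z|\ge L$. The far part $v''$ has variance $O(L^{-d-1})$ and uniformly Hölder increments. Dudley's bound [17] gives $\langle\sup_{B^+}|v''|\rangle\le\frac12L^{-1/2}$.

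Take unit vectors $e_i$ and points $P_i=(z_i,t_i)\in B_i^+$. Since the projections are distinct, $\sum_i(1+|z_i-z|/L)^{-d-1}\le C$ for all $z$. Cauchy–Schwarz with these weights gives

$$\operatorname{Var}\sum_{i\le N}e_i\cdot v''(P_i)\le CNL^{-d-1}.$$

By the Borell–TIS inequality [17], $\sup_{B^+}|v''|>L^{-1/2}$ holds in all $N$ cubes with probability at most $e^{-NL}$.

If $m_B(v)=0$, then either $\sup_{B^+}|v''|>L^{-1/2}$ or $m_B(v')\le L^{-1/2}$. The second event has probability at most $p+e^{-L}$. These second events are independent for cubes whose spatial indices are distinct and congruent modulo 5. One of the two alternatives holds in at least half of the cubes, and a union bound over subsets finishes the proof. ∎

## III. Front dynamics

### A. The model and the quadratic law

The concentration of products obeys

$$\partial_t\psi+u_0v\cdot\nabla\psi=D\Delta\psi+f(\psi),\qquad \psi(z,0)=U(x),\tag{4}$$

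where $U$ is the laminar profile. Until Sec. III D we use units with $D=1$, and write $\varepsilon=u_0$ and $c=v_0$.

We assume that $f\in C^2(\mathbb R)$ has bounded derivative, with $f(0)=f(1)=0$, $f'(0)\le0$ and $f'(1)<0$. The profile decreases from 1 to 0 and satisfies

$$U''+cU'+f(U)=0,\qquad U'<0,\qquad c>0 .$$

We also assume that $g=-U''/U'$ has finite limits, with $g(-\infty)<0$ and $g(+\infty)\ge c$.

These assumptions cover the usual bistable and ignition reactions. They also cover $f=\psi(1-\psi)(\psi-a)$ on $[0,1]$ with $0\le a<\frac12$, for which

$$c=\frac{1-2a}{\sqrt2},\qquad g=\frac1{\sqrt2}\tanh\frac{\xi}{\sqrt8}.$$

The simulations of [2] used $a=0$ and $a=\frac14$.

Since $g'=g^2-cg+f'(U)$, the functions $g,g',g''$ are bounded. Moreover $|U'(\xi)|\le Ce^{-\sigma_0|\xi|}$ for some $\sigma_0>0$. Define

$$b=c-2g,\qquad \mathcal L=\Delta+b(\xi)\partial_\xi,\qquad \rho=\frac{e^{c\xi}U'^2}{\int e^{c\xi}U'^2d\xi}.$$

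Then $\rho'=b\rho$, and $\rho$ is the invariant density of $\partial_\xi^2+b\partial_\xi$. Let $w_1(\xi,y,t)$ be the stationary solution, constructed below, of

$$(\partial_t-\mathcal L)w_1=-v_1(\xi+ct,y,t),\tag{5}$$

and put $G(\xi)=\langle|\nabla w_1|^2\rangle$. Equation (12) below gives $G$ as an explicit linear functional of $R$.

The mean $\langle\psi\rangle$ depends only on $x$ and $t$. We measure propagation by the amount of product per unit cross-section,

$$X(t)=\int_0^\infty\langle\psi\rangle\,dx .$$

**Theorem 1.** *Let $d\ge2$ and $\nu\ge0$. For all sufficiently small $Q$, every limit point $v_T$ of $X(t)/t$ as $t\to\infty$ satisfies*

$$|S^2-1-\alpha Q^2|\le CQ^{8/3},\qquad 
\alpha=2c\,\frac{\int e^{c\xi}\,|U'|\,f(U)\,G\,d\xi}{\int e^{c\xi}\,U'^2\,d\xi}.\tag{6}$$

*More precisely, set $c_2=\alpha/2c$, $c_*=c+\varepsilon^2c_2$ and $r=\varepsilon^{8/3}$. For all large $t$,*

$$\langle\psi\rangle\le C_\varepsilon e^{-[x-(c_*+3r)t]/C_\varepsilon}\quad\text{if }x\ge(c_*+3r)t,\tag{7}$$

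$$\langle\psi\rangle\ge1-2\varepsilon^3\quad\text{if }x\le(c_*-3r)t-C_\varepsilon .\tag{8}$$

*If $f\ge0$ on $[0,1]$, then $\alpha>0$.*

Constants written $C$ depend on $d,f,q,\nu$ but not on $\varepsilon$. In particular, at fixed thickness $S-1=O(Q^2)$. The $4/3$ law is therefore not the small-$Q$ limit of (4), even for frozen flows.

### B. Correctors and barriers

Let $\mathcal P[\psi]=\partial_t\psi+\varepsilon v\cdot\nabla\psi-\Delta\psi-f(\psi)$. Then $\mathcal P[U(W)]=U'(W)\,\mathcal N[W]$, where

$$\mathcal N[W]=\partial_tW+\varepsilon v\cdot\nabla W-\Delta W+g(W)(|\nabla W|^2-1)+c .$$

We work in a frame $\xi=x-c't$ with $|c'-c|\le c/2$, and evaluate the flow at $(\xi+c't,y,t)$. For $W=\xi+\varphi(\xi,y,t)$,

$$\begin{aligned}\mathcal N={}&c-c'+\varepsilon v_1+(\partial_t-\mathcal L)\varphi+(c-c')\partial_\xi\varphi+\varepsilon v\cdot\nabla\varphi\\&+g|\nabla\varphi|^2+2g'\varphi\,\partial_\xi\varphi+O\big((|\varphi|+|\nabla\varphi|)^3\big).\end{aligned}\tag{9}$$

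Accordingly, we define $w_1$ by (5) with the flow taken in this frame, keeping $\mathcal L$ unchanged. We then set

$$\Gamma=v\cdot\nabla w_1+g|\nabla w_1|^2+2g'w_1\partial_\xi w_1,\qquad c_2(c')=\int\rho\,\langle\Gamma\rangle\,d\xi,$$

$$(\varepsilon+\partial_t-\mathcal L)w_2=c_2(c')-\Gamma .\tag{10}$$

The damping $\varepsilon$ in (10) replaces the missing spectral gap. Below, $\lesssim$ means a bound up to a factor $C_\kappa e^{\kappa|\xi|}$, for every $\kappa>0$, uniformly in $c'$ and $\varepsilon$.

**Lemma 2.** *There are classical solutions $w_1,w_2$, stationary in $(y,t)$, with*

$$\langle w_1^2+|\nabla w_1|^2\rangle\lesssim1,\qquad \langle w_2^2\rangle\lesssim\varepsilon^{-1/2}.$$

*The function $c_2(c')$ is Lipschitz, and $c_2(c)=\alpha/2c$.*

*Proof.* Let $p_s(\xi,\xi')$ be the transition density of $\partial_\xi^2+b\partial_\xi$, and let $H_s=e^{s\Delta_y}$. The drift $b$ points inward at both ends. So for small $\kappa$, the function $V=\cosh\kappa\xi$ satisfies $\mathcal LV\le-V/C+C$. This implies exponential convergence to $\rho$ in the $V$-weighted total variation norm [18]. Combining this with the Gaussian gradient bound for $s\le1$ and the semigroup property gives

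$$\int\big(|p_s-\rho|+\min(1,\sqrt s)\,|\partial_\xi p_s|\big)e^{\kappa|\xi'|}d\xi'\le Ce^{\kappa|\xi|-\kappa's}.\tag{11}$$

We solve $(\mu+\partial_t-\mathcal L)w=F$ by

$$w=\int_0^\infty ds\,e^{-\mu s}H_s\int p_s(\xi,\xi')F(\xi',\cdot,t-s)\,d\xi'=h+w^\perp .$$

Here $h(y,t)$ is obtained by replacing $p_s$ with $\rho$. It solves $(\mu+\partial_t-\Delta_y)h=\bar F$, where $\bar F=\int\rho F\,d\xi$.

For a centered field stationary in $(y,t)$, let $\|\cdot\|_0^2$ be its variance. Let $\|\cdot\|_*^2$ be the supremum of its spectral density in $(k_\perp,\Omega)$, and put $\|\cdot\|=\|\cdot\|_0+\|\cdot\|_*$. Both seminorms obey Minkowski's inequality and are invariant under time shifts. For both, $H_s$ has norm at most 1 and $\nabla_yH_s$ has norm at most $Cs^{-1/2}$. By (3), $\|v\|+\|\eta\|\le C$ at each $\xi$.

*First corrector.* Take $\mu=0$ and $F=-v_1$. By (11), $\|w_1^\perp\|+\|\nabla w_1^\perp\|\lesssim1$.

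Incompressibility makes $\bar F$ a transverse divergence. Its spectral density is therefore $k_\perp^2s_\eta$, with $s_\eta$ bounded and integrable. So $h_1$ has spectral density $k_\perp^2s_\eta/(k_\perp^4+\Omega^2)$. This is integrable, as one sees by integrating first over $\Omega$ when $|k_\perp|\le1$. The density of $\nabla_yh_1$ is at most $s_\eta$. Thus the integral defining $w_1$ converges in mean square, and $\|w_1\|_0+\|\nabla w_1\|\lesssim1$.

*Second corrector.* For centered jointly Gaussian fields, Wick's formula and Cauchy–Schwarz give

$$\|\Psi\Psi'-\langle\Psi\Psi'\rangle\|\le C\|\Psi\|_0\|\Psi'\| .$$

Each term of $\Gamma$ contains a component of $\nabla w_1$. Hence $|\langle\Gamma\rangle|+\|\Gamma-\langle\Gamma\rangle\|\lesssim1$.

Take $\mu=\varepsilon$ and $F=c_2(c')-\Gamma$. Then (11) gives $\langle(w_2^\perp)^2\rangle\lesssim1$. The choice of $c_2(c')$ makes $\bar F$ centered, and $\|\bar F\|\le C$. Therefore

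$$\langle h_2^2\rangle\le C+C\int_{|k_\perp|\le1}\frac{dk_\perp}{\varepsilon+k_\perp^2}\le C\varepsilon^{-1/2}.$$

Both correctors solve their equations as distributions. Interior Schauder theory [19], applied first to $w_1$ and then to $w_2$, makes them classical.

*The coefficient.* Put $I(\xi)=\langle w_1^2\rangle$. Stationarity, incompressibility and the equation for $w_1$ give

$$\langle v\cdot\nabla w_1\rangle=\partial_\xi\langle v_1w_1\rangle,\qquad \langle v_1w_1\rangle=\tfrac12\mathcal LI-G .$$

We integrate by parts, which is allowed because $\rho$ decays exponentially:

$$\int\rho\,\langle v\cdot\nabla w_1\rangle=-\int\rho\, b\,\big(\tfrac12\mathcal LI-G\big)=-\int\rho\, g'I'+\int\rho\, b\,G .$$

The last term of $\Gamma$ contributes $+\int\rho g'I'$, so the terms containing $I$ cancel. This leaves

$$c_2(c')=\int\rho\,(c-g)\,G\,d\xi .$$

Since $c-g=f(U)/|U'|$, this equals $\alpha/2c$ at $c'=c$.

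*Dependence on $c'$.* The formula for $w_1$ gives

$$\begin{aligned}G(\xi)=\int_0^\infty\!\!\!\int_0^\infty\! ds\,ds'\!\iint d\xi'd\xi''\,&\big[\partial_\xi p_s(\xi,\xi')\,\partial_\xi p_{s'}(\xi,\xi'')-p_s(\xi,\xi')\,p_{s'}(\xi,\xi'')\,\Delta_y\big]\\
&\times H_{s+s'}R\big(\xi'-\xi''+c'(s'-s),\,y,\,s'-s\big)\Big|_{y=0}.\end{aligned}\tag{12}$$

The operator $\Delta_y^mH_u$ has norm at most $Cu^{-m}$ on $L^\infty$. With $R=-\Delta_y\Sigma$, (3) and (11), this shows that (12) converges absolutely.

Differentiating in $c'$ replaces $R$ by $-(s'-s)\Delta_y\partial_x\Sigma$. In the first term of (12), the resulting factor $|s-s'|/(s+s')$ is bounded, and (11) gives convergence. In the second term, the factor $|s-s'|(s+s')^{-2}e^{-\kappa'|s-s'|}$ is integrable over the quadrant. Hence $|\partial_{c'}G|\lesssim1$, and $c_2$ is Lipschitz. ∎

The function $G$ cannot vanish on an interval. Otherwise $w_1$ would depend only on $t$ there, and by (5) so would $v_1$. This proves that $\alpha>0$ when $f\ge0$.

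We now fix the scales

$$\delta=\varepsilon^3,\qquad \varepsilon^{-4}\le T\le2\varepsilon^{-4},\qquad L=\varepsilon^{-13},$$

$$\sigma=\tfrac14\min(c,\sigma_0,1),\qquad \ell=\frac4\sigma\log\frac1\varepsilon ,$$

and the speeds $c_\pm=c_*\pm r$ and $V_\pm=c_*\pm2r$. Note that $\delta\ll r$ and $\ell\ll rT$. Fix a $1/L$-net of the unit sphere that contains $e_1$ and has $O(L^{d-1})$ points.

For $n$ in the net, $j\in\mathbb Z$ and either sign, put $\xi=n\cdot z-c_\pm t-j$. A *barrier* on $B^+$ is a $C^{2,1}$ function $W_\pm$ such that

$$|W_\pm-\xi|\le1,\qquad|\mathcal N[W_\pm]|\le1,\qquad \mp\mathcal N[W_\pm]\ge r/2\ \text{ where }|\xi|\le\ell .$$

Let $\mathcal G_B$ be the set of continuous velocity fields on $B^+$ that are bounded by $\varepsilon^{-1/2}$ and admit barriers for all $(n,j,\pm)$. Let $m_B$ be the distance, in the supremum norm, to the complement of $\mathcal G_B$. We call $B$ *good* if $m_B(v)>0$, and *bad* otherwise.

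**Lemma 3.** *For every $M$ and all sufficiently small $\varepsilon$, any $N$ cubes with distinct spatial projections are all bad with probability at most $\varepsilon^{MN}$.*

*Proof.* By Lemma 1, it suffices to show that $\mathbb P(m_B(v)\le2L^{-1/2})$ is smaller than every power of $\varepsilon$.

Fix $(n,j,\pm)$. By isotropy and stationarity we may use Lemma 2 with $c'=c_\pm$. The correctors and their sources are Gaussian polynomials of degree at most two, so all their moments are comparable to their $L^2$ norms [20]. For $p>d+2$, the interior $W^{2,1}_p$ estimate [19] bounds $|w_i|+|\nabla w_i|$ on a unit cylinder by the $L^p$ norms of $w_i$ and of its source on a larger cylinder.

The cube $B^+$ is covered by $\varepsilon^{-C}$ unit cylinders. Also $e^{\kappa\ell}=\varepsilon^{-4\kappa/\sigma}$, where $\kappa$ is arbitrarily small. We apply Markov's inequality with high moments. Outside an event of probability smaller than any power of $\varepsilon$, we obtain $|v|\le\varepsilon^{-1/100}$ on $B^+$, and

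$$|w_1|+|\nabla w_1|\le\varepsilon^{-1/100},\qquad|w_2|+|\nabla w_2|\le\varepsilon^{-1/4-1/100}$$

on $B^+\cap\{|\xi|\le\ell+1\}$.

Take $W=\xi+\chi(\xi)(\varepsilon w_1+\varepsilon^2w_2)$. Here $\chi$ is a smooth cutoff with bounded derivatives, equal to 1 for $|\xi|\le\ell$ and to 0 for $|\xi|\ge\ell+1$. For $|\xi|\le\ell$, equations (5), (9) and (10) give

$$\mathcal N[W]=c-c_\pm+\varepsilon^2c_2(c_\pm)+O(\varepsilon^{11/4-1/50})=\mp r+o(r).$$

Elsewhere $\mathcal N[W]=o(1)$.

Since $|\nabla W|\le2$, changing $v$ by at most $3L^{-1/2}$ changes $\mathcal N[W]$ by $o(r)$. So $W$ remains a barrier for the perturbed field. Only $\varepsilon^{-C}$ triples $(n,j,\pm)$ have a strip $|\xi|\le\ell+1$ that meets $B^+$, and for all the others $W=\xi$ is a barrier. A union bound completes the proof. ∎

Put $A=2+\sup|f'|$, $K=2A+4$ and $\gamma=\sigma V_+$. For a point $P=(z,t)$, define the cylinder

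$$Z(P)=\{(z',t'):|z'-z|_\infty\le KT,\ t-T\le t'\le t\}.$$

On it, write $s=t'-t+T$ and

$$\beta=8\delta e^{-4s/T}Y(\xi)+\delta'e^{\gamma s/2},\qquad Y(\xi)=\frac1{1+e^{\sigma\xi}},\qquad0\le\delta'\le\delta e^{-\gamma T/2}.$$

**Lemma 4.** *Let $P$ lie in a good cube, with $t\ge T$. If $\psi\le U(W_+)+\beta$ on the base of $Z(P)$, then at $P$*

$$\psi\le U(W_+)+\beta+e^{-(1+\sigma K)T}\sup_{Z(P)}\psi .$$

*If $\psi\ge U(W_-)-\beta$ on the base, then $\psi\ge U(W_-)-\beta-e^{-T}$ at $P$.*

*Proof.* Let $\mathcal D=\partial_t+\varepsilon v\cdot\nabla-\Delta$. For some $\theta$ within $\beta$ of $U(W_\pm)$,

$$\pm\mathcal P[U(W_\pm)\pm\beta]=\mp|U'(W_\pm)|\,\mathcal N[W_\pm]+\big(\mathcal D\beta-f'(\theta)\beta\big).\tag{13}$$

We have $|Y''|\le\sigma|Y'|$, and $|Y'|\ge\sigma Y/2$ for $\xi\ge0$. It follows that $\mathcal D\beta\ge-4\beta/T$ everywhere, and that $\mathcal D\beta\ge c\sigma\beta/5$ for $\xi\ge0$.

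Choose $\xi_0$, independent of $\varepsilon$, so that $f'(\theta)\le c\sigma/10$ for $\xi\ge\xi_0$ and $f'(\theta)\le f'(1)/2$ for $\xi\le-\xi_0$. There are three regions.

- For $|\xi|\le\xi_0$, the first term of (13) is at least $r/C$, and the bracket is at least $-C\delta$.
- For $\xi_0\le|\xi|\le\ell$, the first term is nonnegative, and the bracket is at least $\beta/C$.
- For $|\xi|>\ell$, the bracket is at least $\beta/C$, while the first term is $O(\varepsilon^{12}e^{-\sigma|\xi|})=o(\beta)$.

So (13) is nonnegative throughout $Z(P)$.

The difference between $\psi$ and the comparison function therefore obeys a linear parabolic inequality, with drift at most 1 and zeroth-order coefficient at most $\sup|f'|$. The function

$$e^{As}\sum_i\frac{\cosh(z_i'-z_i)}{\cosh KT}$$

is a supersolution of that inequality. It is at least 1 on the lateral boundary and at most $e^{-(1+\sigma K)T}$ at $P$. The maximum principle gives both claims. ∎

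### C. From local to long-time propagation

**Upper bound.** Take $T=\varepsilon^{-4}$. Since $0<\psi<1$, we can define the continuous function

$$\Phi(z,t)=t+\gamma^{-1}\max\{0,\log(\delta/\psi)\}.$$

It is the time at which the level $\delta$ would be reached under growth at rate $\gamma$. Always $\psi\ge\delta e^{-\gamma(\Phi-t)}$. Conversely, $\Phi>\tau'$ implies $\psi\le e^{-\gamma(\tau'-t)}$, with an extra factor $\delta$ when $\tau'\ge t$.

Call a point *final* if $\Phi\ge x/V_+-C_1T$, where $C_1$ is a large constant. Because $U(x)\le Ce^{-\sigma x}$, all points with $t=0$ are final. From each point that is not final we make one of two moves, neither of which goes forward in time.

*Good move.* Suppose $P=(z,t)$ lies in a good cube. We claim that some $P'\in Z(P)$ with $t'\ge0$ satisfies

$$\Phi(P')\le\Phi(P)-1-(x-x')_+/V_+ .\tag{14}$$

Suppose not, and put $\tau=\Phi(P)$ and $\Pi=e^{-\gamma(\tau-t)}$. Then $\psi\le\Pi e^{\gamma+\sigma KT}$ on the cylinder. The lateral error in Lemma 4 is thus at most $\delta\Pi/4$.

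If $t\ge T$, set $x_0=x-V_+(\tau-1-t+T)$. On the part of the base with $x'\ge x_0$,

$$\psi\le\delta e^{-\sigma(x'-x_0)}+\delta',\qquad\delta'=\delta\,\Pi\,e^{-\gamma(T-1)}.$$

Choose $n=e_1$, and choose $j$ so that $\xi=x'-x_0-\ell'$ on the base, with $\ell\le\ell'<\ell+1$. Then $U(W_+)+\beta$ exceeds 1 for $x'\le x_0$, and exceeds the bound above for $x'\ge x_0$. At $P$ we have $\xi\ge V_+(\tau-t)+rT/2$. Lemma 4 gives

$$\psi(P)\le C\Pi e^{-\sigma rT/2}+\delta\Pi e^{\gamma-\gamma T/2}+\delta\Pi/4<\delta\Pi ,$$

which contradicts $\psi(P)\ge\delta\Pi$.

If $t<T$, we compare instead with the supersolution $Ce^{At'-\sigma x'}$, starting at $t'=0$. The lateral error is the same, so $\frac34\delta\Pi\le Ce^{AT-\sigma x}$. This makes $P$ final, again a contradiction. Hence (14) holds, and we move to $P'$.

*Bad move.* Suppose $P$ lies in a bad cube. Let $O$ and $O^+$ be the closed spatial projections of $B$ and $B^+$. We minimize $\Phi$ over $O^+\times[0,t]$.

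No minimizer has both $t'>0$ and $z'$ interior. If $\psi>\delta$ at such a point, an earlier time would lower $\Phi$. If $\psi\le\delta$, then $\psi e^{-\gamma t}$ would attain there its maximum over all earlier points of the cylinder. The equation would then force $f(\psi)\ge\gamma\psi$, which is false for $0<\psi\le\delta$.

We move to a minimizer with $t'=0$ if there is one. Otherwise we move to a minimizer $P'$ on the lateral boundary, and then $\Phi>\Phi(P')$ throughout $O\times[0,t]$. Neither $\Phi$ nor the time ever increases along the chain, so the chain never returns to $O$. Thus *bad moves start from cubes with distinct spatial projections*. This move uses no bound on the velocity.

*Counting.* Let $x\ge(c_*+3r)t$ with $t$ large, and put $\tau_*=x/(c_*+3r)$. Suppose that

$$\psi(z,t)\ge\delta e^{-\gamma(\tau_*-t)} .\tag{15}$$

Then $\Phi(z,t)\le\tau_*$, so the chain starting at $(z,t)$ has at most $\tau_*$ good moves.

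The quantity $\Phi-x/V_+$ starts below $-rx/C$. It does not increase in a good move, and it increases by at most $2L/V_+$ in a bad move. At a final point it is at least $-C_1T$. Whether or not the chain ends, it therefore makes at least $N=\lceil rx/(CL)\rceil$ bad moves.

Join the cube of $(z,t)$ to the first $N$ bad cubes in order. In lattice units, this polygon has length at most $C(N+\tau_*+t)\le CNL/r$. There are at most $(CL/r)^{(d+1)N}$ such polygons. By Lemma 3 with $M$ large, (15) has probability at most $e^{-N}$. Hence

$$\langle\psi\rangle\le\delta e^{-\gamma(\tau_*-t)}+e^{-rx/(CL)},$$

which proves (7).

**Lower bound.** We first show that a ball of product can be carried through good cubes. Suppose that:

- $\psi\ge1-\delta$ at time $t-T$ on the ball of radius $T^3$ about $z_0$;
- $|z-z_0|\le T^3+V_-T$;
- $P=(z,t)$ lies in a good cube.

We claim that $\psi(P)\ge1-\delta$.

Choose $n$ in the net within $1/L$ of the direction of $z-z_0$, and arbitrarily if $z=z_0$. Since $T^3\gg K^2T^2$, the points of the base of $Z(P)$ with $n\cdot(z'-z)\le-V_-T-2$ lie in the ball. Take $\delta'=0$, and choose $j$ so that on the base

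$$\xi=n\cdot(z'-z)+V_-T+\ell',\qquad\ell+2\le\ell'<\ell+3 .$$

On the base, $U(W_-)-\beta\le1-\delta$ everywhere. Outside the ball $\xi>\ell$, so this function is negative there. Lemma 4 therefore applies. At $P$ we have $\xi=\ell'-rT\le-\ell$, and so

$$\psi(P)\ge1-C\varepsilon^{16}-8e^{-4}\delta-e^{-T}\ge1-\delta .$$

By iteration, a ball of radius $T^3$ on which $\psi\ge1-\delta$ can be carried at speed up to $V_-$. It is enough that all cubes within distance $L$ of its path are good.

Put $V=c_*-3r$. The two velocities $Ve_1\pm re_2$ have modulus at most $V_-$. Let $T_1=\lceil\varepsilon^4L/r\rceil\,T$, so that $L\le rT_1\le3L$. For large $t$, choose $T$ in its allowed range so that $t$ is a multiple of $T_1$.

To each site $(i_1,i_2)\in\mathbb Z_{\ge0}^2$ assign the space-time point

$$\big(z-(i_1+i_2)VT_1e_1+(i_1-i_2)rT_1e_2,\ \ t-(i_1+i_2)T_1\big).$$

Call the site *open* if all cubes within distance $L$ of the two segments joining it to $(i_1+1,i_2)$ and $(i_1,i_2+1)$ are good.

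Each site involves at most $C/r$ cubes, and shares spatial projections with at most $C$ other sites. From any $m$ sites we can thus select at least $m/C$ that share no projection. By Lemma 3, all $m$ sites are closed with probability at most $(C\varepsilon^M/r)^{m/C}$. For large $M$ this is at most $\varepsilon^{16m}$.

Suppose the origin is open but its oriented open cluster is finite. Consider the outer contour of the union of unit squares centered on the cluster, and let $m\ge4$ be its length. Half of its edges face a positive coordinate direction, and a closed site lies across each of these. That gives at least $m/4$ closed sites. There are at most $m3^m$ contours of length $m$. So an infinite open path starts at the origin, except with probability at most

$$\varepsilon^{16}+\sum_{m\ge4}m3^m\varepsilon^{4m}\le C\varepsilon^{16}.$$

If $x\le Vt-L$, such a path reaches time 0 at the center of a ball on which $U\ge1-\delta$. Carrying this ball forward along the path gives $\psi(z,t)\ge1-\delta$. This proves (8).

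Integrating (7) and (8) shows that every limit point of $X(t)/t$ lies within $4r$ of $c+\varepsilon^2c_2$. Since $\varepsilon=cQ$, this gives (6) and completes the proof of Theorem 1. ∎

### D. Results for the HP and DRZ modes

The single coefficient (6) contains both propagation modes. We restore $D$ in the statements. Let $\mu(dk)$ be the spatial spectral measure of $v_1$.

**Theorem 2.** *(a) For the flows $v(z/\Lambda,t/\Lambda)$ with $\Lambda\to\infty$,*

$$\alpha\sim\alpha_{\rm HP}=\frac{v_0^2}{D}\int_0^\infty R(v_0s,0,s)\,ds .\tag{16}$$

*(b) For the flows $v(z/\Lambda,t/\Lambda^2)$ with $\Lambda\to0$,*

$$\alpha\sim\alpha_{\rm DRZ}=\frac{v_0^2}{D(D+\nu)}\int\frac{\mu(dk)}{k^2}.\tag{17}$$

*In both formulas $R$, $\mu$ and $\nu$ refer to the dilated flow.*

*Proof.* Set $D=1$. From $\int\rho\,b=0$ we get $\int\rho\,(c-g)=c/2$.

(a) The bound on $\|\nabla w_1^\perp\|_0$ uses only $\langle v_1^2\rangle=1$, so it is uniform in $\Lambda$. The equation for $h_1$ gives $\langle|\nabla_yh_1|^2\rangle=\langle h_1\bar F\rangle$. In terms of the undilated covariance $R_1$, this is

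$$\langle|\nabla_yh_1|^2\rangle=\Lambda\int_0^\infty\mathbb E\,R_1\Big(cs+\frac{\xi'-\xi''}\Lambda,\ \sqrt{\frac{2s}\Lambda}\,\mathsf n,\ s\Big)\,ds .$$

Here $\xi',\xi''$ have law $\rho$, the vector $\mathsf n$ is standard normal, and all three are independent. By (3) and dominated convergence, the integral tends to $\int_0^\infty R_1(cs,0,s)\,ds$. Finally, $c_2=\frac c2\langle|\nabla_yh_1|^2\rangle+O(\sqrt\Lambda)$, which gives (16).

(b) A Fourier mode $(k,\omega)$ of $v_1$ produces a corrector amplitude $\hat w(\xi)$ that solves

$$(k_\perp^2+i\Omega-\partial_\xi^2-b\partial_\xi)\hat w=-e^{ik_1\xi},\qquad\Omega=\omega+ck_1 .$$

For any right-hand side $\hat F$, multiplying by $\rho$ times the conjugate of $\hat w$ gives

$$\int\rho\,(|\hat w'|^2+k_\perp^2|\hat w|^2)\le k_\perp^{-2}\int\rho\,|\hat F|^2 .\tag{18}$$

Now replace $(k,\omega)$ by $(k/\Lambda,\omega/\Lambda^2)$. The approximation $-e^{ik_1\xi}/(k^2+i\Omega)$ leaves a residual of size $O(\Lambda)$. By (18), its error has energy $O(\Lambda^4)$. In the undilated variables, the contribution of the mode to $c_2/\Lambda^2$ therefore tends to $\frac c2\,k^2/(k^4+\omega^2)$.

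By (18) these contributions are dominated by $C/k_\perp^2$, which is integrable because $\mu(dk)\propto k_\perp^2\hat q^2dk$. The frequency $\omega$ has a Lorentzian distribution of half-width $\nu k^2$. Averaging $k^2/(k^4+\omega^2)$ over it gives $1/[(1+\nu)k^2]$, and (17) follows. ∎

In case (a), the leading correction $S-1=\frac12u_0^2\langle|\nabla_yh_1|^2\rangle$ is the relative excess area of the wrinkled front. In case (b), equation (17) reads $S^2=D_T/D$, where

$$D_T=D+\frac{u_0^2}{D+\nu}\int\frac{\mu(dk)}{k^2}$$

is the eddy diffusivity to second order. These are the two relations tested numerically in [2].

In the plane, (17) becomes

$$\alpha_{\rm DRZ}=\frac{v_0^2t_0}{D}\,\frac{\nu}{D+\nu}.$$

To evaluate (16), we use the angular average

$$\frac1{2\pi}\int_0^{2\pi}\frac{\sin^2\phi\;d\phi}{A_1+iA_2\cos\phi}=\frac1{A_1+\sqrt{A_1^2+A_2^2}},\qquad A_1>0 .$$

It gives

$$\alpha_{\rm HP}=\frac{2v_0^2}{D}\int_0^\infty\frac{E(k)\,dk}{\nu k^2+\sqrt{\nu^2k^4+v_0^2k^2}}.\tag{19}$$

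The case $\nu=0$ follows by continuity, using (3).

For a fixed spectrum, both coefficients increase strictly with $t_0$. Frozen stirring is thus the most effective in both limits, in line with the observations of [2]. The slope (19) rises from $v_0^2t_0/D$ at short correlation times to $2v_0l_0/D$ for frozen flows. No universal value of $\alpha$ exists.

### E. Results for the K and KO spectra

Give $k$ the probability law $E(k)\,dk/(k\,l_0)$, and let $\Xi$ be $1/k$ divided by its mean. Then (19) becomes

$$\alpha_{\rm HP}=\frac{2v_0l_0}{D}\;\mathbb E\,J\Big(\frac{v_0t_0}{l_0}\,\Xi\Big),\qquad J(u)=\frac{u}{1+\sqrt{1+u^2}}.\tag{20}$$

The derivative $J'(u)=[1+u^2+\sqrt{1+u^2}\,]^{-1}$ is strictly decreasing for $u>0$, so $J$ is strictly concave.

**Corollary.** *In the plane, at equal $l_0$ and equal $t_0\in(0,\infty)$,*

$$\alpha_{\rm HP}^{\rm KO}<\alpha_{\rm HP}^{\rm K}<\frac{2v_0l_0}{D}\,J\Big(\frac{v_0t_0}{l_0}\Big).$$

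*Proof.* The second inequality is Jensen's inequality applied to (20). For the first, note that

$$(1+\lambda^2k^2)^{-7/3}\propto\int_0^\infty s^{4/3}e^{-s}e^{-s\lambda^2k^2}ds .$$

So the KO law of $k$ is a scale mixture of K laws. Precisely, $\Xi_{\rm KO}$ has the law of $\Xi_{\rm K}\sqrt s/\mathbb E\sqrt s$, where $s$ is an independent Gamma variable of shape $5/6$. Jensen's inequality, applied conditionally on $\Xi_{\rm K}$, gives the result. ∎

This is the ordering found numerically in [2] for thin fronts. By (20), the difference between the two spectra vanishes in the frozen limit.

## IV. Summary and perspectives

We have proved the quadratic law for fronts of finite thickness in weak Gaussian flows, in unbounded space and at infinite time. Its coefficient is given by (6) and (12) for any ratio of eddy size to front thickness. It reduces to the area law for large eddies and to the diffusivity law for small ones. In these limits its dependence on the correlation time and on the spectrum is explicit.

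Several questions remain open. We have bounded all limit points of $X(t)/t$, but have not shown that they coincide. The exponent $8/3$ comes from the method, and the symmetry $v\to-v$ suggests a true remainder of order $Q^4$. Our theorem does not address intensities of order one.

Finally, the constants are not uniform as $l_0/\delta_0\to\infty$. For thin fronts in frozen flows, $\alpha$ is proportional to $l_0/\delta_0$. Balancing $\alpha Q^2$ against $Q^{4/3}$ suggests a crossover to the Kerstein–Ashurst regime near $Q\sim(\delta_0/l_0)^{3/2}$. This last estimate is heuristic.

## References

1. G. Damköhler, Z. Elektrochem. **46**, 601 (1940).
2. A. C. Martí, F. Sagués and J. M. Sancho, "Front dynamics in turbulent media," Phys. Fluids **9**, 3851 (1997).
3. P. Clavin and F. A. Williams, J. Fluid Mech. **90**, 589 (1979).
4. V. Yakhot, Combust. Sci. Tech. **60**, 191 (1988); A. Pocheau, C. R. Acad. Sci. Paris II **319**, 879 (1994).
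5. A. R. Kerstein and W. T. Ashurst, Phys. Rev. Lett. **68**, 934 (1992).
6. J. R. Mayo and A. R. Kerstein, "Scaling of Huygens-front speedup in weakly random media," arXiv:physics/0702211.
7. S. P. Fedotov, J. Phys. A **28**, 2057 (1995); A. Rocco, L. Ramírez-Piscina and J. Casademunt, arXiv:cond-mat/0201108.
8. G. Papanicolaou and X. Xin, J. Stat. Phys. **63**, 915 (1991); S. Heinze, G. Papanicolaou and A. Stevens, SIAM J. Appl. Math. **62**, 129 (2001).
9. J. Nolen and J. Xin, "Min-max variational principle and front speeds in random shear flows," arXiv:math/0501445.
10. W. Ding and L. Xu, "Bistable pulsating waves with periodic advection: homogenization and sharp speed asymptotics," arXiv:2609.39444.
11. M. van den Bosch, C. H. S. Hamster and H. J. Hupkes, "Conditional speed and shape corrections for travelling wave solutions to stochastically perturbed reaction-diffusion systems," arXiv:2502.02164.
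12. Y. P. Zhang and A. Zlatoš, arXiv:2008.02391 and arXiv:2202.08254.
13. P. C. Fife and J. B. McLeod, Arch. Ration. Mech. Anal. **65**, 335 (1977).
14. H. F. Weinberger, SIAM J. Math. Anal. **13**, 353 (1982).
15. J. T. Cox, A. Gandolfi, P. S. Griffin and H. Kesten, Ann. Appl. Probab. **3**, 1151 (1993).
16. R. Durrett, Ann. Probab. **12**, 999 (1984).
17. R. J. Adler and J. E. Taylor, *Random Fields and Geometry* (Springer, 2007).
18. D. Down, S. P. Meyn and R. L. Tweedie, Ann. Probab. **23**, 1671 (1995).
19. G. M. Lieberman, *Second Order Parabolic Differential Equations* (World Scientific, 1996).
20. S. Janson, *Gaussian Hilbert Spaces* (Cambridge University Press, 1997).
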